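\documentclass[fleqn,12pt,twoside]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1.}\ }

\title{Strange vector form factors and the three-pion tail of the nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the asymptotic tails of the strange vector form factors of the
nucleon, which had to be chosen by hand in the SU(3) chiral quark-soliton
model. They are set by the three-pion cut. We compute the strange electric
and magnetic spectral functions on this cut at their first non-vanishing
chiral order, for the large-$N_c$ soliton and for the nucleon with $N_c=3$.
Two constants fix both functions at any strange quark mass. Their chiral
logarithms give an excess of strange antiquarks in the tail. We also predict
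relations between the electric and magnetic form factors which are free of
these constants.
\end{abstract}

\para{1}
The SAMPLE, A4, HAPPEX and G0 experiments~\cite{exp} have established that
the strange vector form factors of the nucleon are small. Lattice QCD now
resolves them from zero~\cite{lat,ETMC}. A continuum calculation at
physical quark masses finds
$\langle r^2\rangle_E^{\rm s}=-0.00545(49)(26)$ fm$^2$ and
$\mu_{\rm s}=-0.01792(195)(18)\,\mu_N$~\cite{ETMC}.

Silva, Kim and Goeke~\cite{SKG} predicted these form factors in the chiral
quark-soliton model ($\chi$QSM). There, pions and kaons share one profile
function with a Yukawa tail $e^{-\mu r}/r$. The choices $\mu=m_\pi$ and
$\mu=m_K$~\cite{KWG} give $\langle r^2\rangle_E^{\rm s}=-0.220$ and $-0.095$
fm$^2$, and the spread was taken as the uncertainty of the model. Cherman and
Cohen~\cite{CC} later showed that collective quantization omits kaon
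continuum modes of the same order in $1/N_c$, and that their sum diverges.

Chiral and dispersive work has concentrated on the $K\bar K$ cut~\cite{KK},
and the $z$-expansion of Ref.~\cite{ETMC} starts its cut at $4m_K^2$. The
lowest cut, however, is that of three pions. It has been computed for the
electromagnetic current~\cite{BKM,KP}. For the strange current, Hammer and
Ramsey-Musolf~\cite{HRM} observed that it vanishes through order $p^7$ of
chiral perturbation theory, and they estimated it from $\omega$ and
$\rho\pi$ resonances. We know of no calculation of its first non-vanishing
term, which is of order $p^9$.

In this paper we calculate that term. The main result is
Eq.~(\ref{eq:main}), with the amplitude (\ref{eq:fs}) and the weights
(\ref{eq:Wsol}), (\ref{eq:WEN}) and (\ref{eq:WMN}). It includes the kaon
continuum and is not expanded in $m_\pi/m_K$ or $Q^2/m_K^2$. Our framework
is isospin-symmetric QCD without electromagnetism, with the standard
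analyticity of form factors and the chiral effective theory. No soliton
profile is assumed.

\para{2}
We write $m=m_\pi$ and $t=-Q^2$. The nucleon mass is $M$ and the pion decay
constant is $F\simeq92$ MeV. We consider the currents
$J^\mu_{\rm s}=\bar s\gamma^\mu s$ and
$J_B^\mu=N_c^{-1}\sum_q\bar q\gamma^\mu q$. For $N_c=3$ their Sachs form
factors obey $G^B-G^{\rm s}=G^p+G^n$. The densities, defined as
three-dimensional Fourier transforms, are given for $r>0$ by
\begin{equation}
\rho_i^X(r)=\frac1{4\pi^2r}\int dt\,e^{-\sqrt t\,r}\,\im G_i^X(t),
\qquad i=E,M,\quad X={\rm s},B .
\label{eq:rho}
\end{equation}
Both currents have $I^G=0^-$, so the cut starts at $9m^2$. Their three-pion
matrix elements are
\begin{equation}
\langle\pi^a(k_1)\pi^b(k_2)\pi^c(k_3)|J_X^\mu|0\rangle
={\cal N}\epsilon^{abc}\epsilon^{\mu\nu\alpha\beta}
k_{1\nu}k_{2\alpha}k_{3\beta}\,f_X(s_1,s_2,s_3),
\end{equation}
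where $s_1=(k_2+k_3)^2$ etc., $\sum_js_j=t+3m^2$, and $f_X$ is symmetric.
The constant ${\cal N}$ is that of the topological current, so that
$f_B=1+O(p^2)$.

Below the five-pion threshold, unitarity gives
$\im G_i^X=\int d\Phi_3\,f_X^*\,T_i$. The projected $3\pi\to N\bar N$
amplitude $T_i$ does not depend on $X$. Therefore
\begin{equation}
R_i(t)\equiv\frac{\im G_i^{\rm s}(t)}{\im G_i^B(t)}
=\frac{\int d\Phi_3\,(f_{\rm s}/f_B)^*\,f_B^*T_i}{\int d\Phi_3\,f_B^*T_i}.
\label{eq:R}
\end{equation}
As $t\to9m^2$ the Dalitz plot shrinks to the point $s_j=4m^2$. Let $R_0$ be
the value of $f_{\rm s}/f_B$ there. Then $R_i\to R_0$, provided that the
leading threshold term in the denominator does not cancel. The weights
found below are non-negative and satisfy this condition. Since the threshold
dominates Eq.~(\ref{eq:rho}) at large $r$, we have, to all orders in the
quark masses,
\begin{equation}
\lim_{r\to\infty}\frac{\rho_E^{\rm s}}{\rho_E^B}
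=\lim_{r\to\infty}\frac{\rho_M^{\rm s}}{\rho_M^B}
=\lim_{\tau\to\infty}\frac{C_{{\rm s}B}(\tau)}{C_{BB}(\tau)}=R_0 .
\label{eq:univ}
\end{equation}
Here $C_{XY}(\tau)=\int d^3x\,\langle0|J_X^k(\tau,\bm x)J_Y^k(0)|0\rangle$
is the Euclidean vacuum correlator. Its limit follows from the same argument
with the weight $|f_B|^2$. Thus one number, which does not involve the
nucleon, normalizes both strange tails.

\para{3}
We first keep $m_{\rm s}$ fixed at an arbitrary non-zero value and use the
two-flavor effective theory. With the SU(2) pion field $U_\pi=u^2$ we define
\begin{equation}
u^\dagger du=\Gamma+A,\qquad u\,du^\dagger=\Gamma-A,\qquad
B^\mu=\frac1{3\pi^2}\epsilon^{\mu\nu\alpha\beta}\tr A_\nu A_\alpha A_\beta .
\end{equation}
The sign of $\epsilon$ is chosen so that $B^\mu$ is the baryon current.

Let $v_\mu$ be the source of $J_{\rm s}^\mu$. Pions are neutral under the
corresponding U(1). A term $v_\mu B^\mu$ would produce a mixed anomaly with
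SU(2)$_L\times$SU(2)$_R$. It is absent, because no quark is charged under
both groups. Hence $v_\mu$ enters only through its field strength
$v_{\mu\nu}$ (compare Ref.~\cite{BR} for the singlet source).

A coupling of order $p^4$ would need an antisymmetric invariant tensor of
order $p^2$. There is none, since $\tr A_\mu A_\nu$ is symmetric and
$\tr A_\mu=0$. The first couplings are of order $p^6$. They contribute to
$f_{\rm s}$ a symmetric polynomial which is linear in the $s_j$ and $m^2$:
\begin{equation}
f_{\rm s}=a\,t+b\,m^2+O(p^4).
\label{eq:ab}
\end{equation}
The real constants $a$ and $b$ depend on $m_{\rm s}$.

At the next order, the only non-polynomial terms come from $\pi\pi$
rescattering in one of the pairs. At fixed $t$ the amplitude (\ref{eq:ab}) is
constant over the Dalitz plot. The discontinuity of $f_{\rm s}$ in $s_j$ is
therefore $at+bm^2$ times that of $f_B$. It follows that
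$f_{\rm s}-(at+bm^2)f_B$ is a real symmetric polynomial of second degree, so
that
\begin{equation}
\frac{f_{\rm s}}{f_B}=R(t)+c\sum_j(s_j-\bar s)^2+O(p^6),\qquad
\bar s=\frac{t+3m^2}3,
\label{eq:NLO}
\end{equation}
with a polynomial $R(t)=at+bm^2+O(p^4)$. Inserting this into
Eq.~(\ref{eq:R}), we obtain the low-energy theorem
\begin{equation}
\im G_{E,M}^{\rm s}(t)=\big[\,a\,t+b\,m^2+O(p^4)\,\big]\,\im G_{E,M}^B(t).
\label{eq:LET}
\end{equation}
Here $G^B$ is the full form factor, including its recoil and $\Delta$
corrections. The numbers $s_j-4m^2$ are non-negative and add up to $t-9m^2$.
For non-negative weights this gives, through order $p^4$,
$|R_i(t)-R(t)|\le\frac23|c|\,(t-9m^2)^2$.

\para{4}
We now compute $f_{\rm s}$ at order $p^6$ of the three-flavor Lagrangian.
Following Callan and Klebanov~\cite{CK} we write
\begin{equation}
U=\xi e^X\xi,\qquad \xi={\rm diag}(u,1),\qquad
X=i\begin{pmatrix}0&\kappa\\ \kappa^\dagger&0\end{pmatrix},\qquad
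\kappa=\frac{\sqrt2}{F}K,
\end{equation}
where $K$ is the kaon doublet. Through order $p^4$ the strange current
vanishes at $K=0$, also in the presence of the $\eta$. Every loop graph thus
contains a closed kaon line, and at our order this is the only loop. We
need the terms quadratic in $K$. They are~\cite{CK}
\begin{equation}
{\cal L}=D_\mu K^\dagger D^\mu K-K^\dagger(m_K^2+\Sigma)K
+\frac{iN_c}{4F^2}B^\mu\big(D_\mu K^\dagger K-K^\dagger D_\mu K\big),
\label{eq:LK}
\end{equation}
with $D=\partial+\Gamma$. The potential $\Sigma$ is an isoscalar and is even
in the pion field. The source enters the kinetic term as $D\to D+iv$.

The Wess--Zumino--Witten part of the current is dual to the
three-form~\cite{Witten}
\begin{equation}
j=\frac{N_c}{48\pi^2}\,{\rm Tr}\,Q_{\rm s}
\big[(U^\dagger dU)^3+(dU\,U^\dagger)^3\big],\qquad
Q_{\rm s}={\rm diag}(0,0,1).
\end{equation}
Up to conjugation by $\xi$, which commutes with $Q_{\rm s}$, the two
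one-forms equal $2A+DX\pm[A,X]+O(X^2)$. At order $X^2$ only the product of
the lower-left, upper-left and upper-right blocks survives in the trace. The
trace is then
\begin{equation}
-2\sum_\pm(D\kappa^\dagger\mp\kappa^\dagger A)\,A\,(D\kappa\pm A\kappa)
=-4\big(D\kappa^\dagger A\,D\kappa-\kappa^\dagger A^3\kappa\big).
\end{equation}
Since $\Gamma\pm A$ are flat, we have $DA=0$ and $D^2\kappa=-A^2\kappa$.
Hence
$D\kappa^\dagger A\,D\kappa=d(\kappa^\dagger A\,D\kappa)-\kappa^\dagger A^3\kappa$.
For SU(2), $A^3$ is proportional to the unit matrix and is dual to
$\frac32\pi^2B^\mu$. Adding the current of the kinetic term, we find
\begin{align}
J_{\rm s}^\mu={}&i\big(D^\mu K^\dagger K-K^\dagger D^\mu K\big)
+\frac{N_c}{2F^2}B^\mu K^\dagger K\nonumber\\
&-\frac{N_c}{12\pi^2F^2}\epsilon^{\mu\nu\alpha\beta}\partial_\nu
\big(K^\dagger A_\alpha D_\beta K-D_\beta K^\dagger A_\alpha K\big).
\label{eq:J}
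\end{align}
The second term is the one that gauge invariance of Eq.~(\ref{eq:LK})
requires, which checks the relative sign.

Both lines are evaluated with the vacuum polarization of a complex scalar,
\begin{equation}
\Pi(s)=\frac1{16\pi^2}\int_0^1dx\,(1-2x)^2
\ln\frac{\Lambda^2}{m_K^2-x(1-x)s},\qquad h(s)\equiv s\,\Pi(s),
\end{equation}
where $\Lambda$ is the renormalization scale. An abelian potential $a_\mu$
induces the current $\Pi\,\partial_\nu(\partial^\nu a^\mu-\partial^\mu a^\nu)$.

To third order in the pion field, the first line of Eq.~(\ref{eq:J}) is the
current of two such scalars in the conserved potential
$a^\mu=N_cB^\mu/4F^2$. Its expectation value is $-(N_c/2F^2)\,h(t)B^\mu$.

In the second line, $A_\alpha$ supplies one pion and $\Gamma$ supplies the
other two. The potential $\Sigma$ drops out because $\tr A_\alpha=0$. The
same polarization gives
\begin{equation}
\big\langle K^\dagger A_\alpha D_\beta K-D_\beta K^\dagger A_\alpha K\big\rangle
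=\tr\big(A_\alpha\,\Pi\,\partial^\lambda\Gamma_{\lambda\beta}\big),
\qquad \Gamma_{\lambda\beta}=-[A_\lambda,A_\beta].
\end{equation}
At this order $A_\alpha$ is a gradient, and the Bianchi identity reads
$\epsilon^{\mu\nu\alpha\beta}\partial_\nu\partial^\lambda\Gamma_{\lambda\beta}
=\frac12\epsilon^{\mu\nu\alpha\beta}\Box\Gamma_{\nu\beta}$. The second line
becomes
\begin{equation}
-\frac{N_c}{12\pi^2F^2}\,\epsilon^{\mu\alpha\nu\beta}
\tr\big[A_\alpha\,\Pi\,\Box(A_\nu A_\beta)\big].
\end{equation}
This is $(N_c/4F^2)\,h(s_j)B^\mu$, averaged over the three choices of the
pair.

The counterterms are linear in $t$, $m^2$ and $m_K^2$. A term proportional
to $m_K^2$ is excluded by Eq.~(\ref{eq:ab}). We arrive at
\begin{equation}
f_{\rm s}=a^rt+b^rm^2
+\frac{N_c}{12F^2}\Big[h(s_1)+h(s_2)+h(s_3)-6h(t)\Big],
\label{eq:fs}
\end{equation}
where $a^r(\Lambda)$ and $b^r(\Lambda)$ do not depend on the quark masses.
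As a check, note that $J_{\rm s}=J_B-J_Y$ for $N_c=3$, where $J_Y$ is the
hypercharge current. The $h(t)$ term is minus the kaon loop known from
$\gamma^*\to3\pi$~\cite{BBC}. The $h(s_j)$ terms belong to $J_B$. They are
half of the pion loop with $m\to m_K$, as in the pion vector form factor.

With $L=\ln(\Lambda^2/m_K^2)$ we have
$48\pi^2h(s)=sL+s^2/10m_K^2+\dots$, and therefore
\begin{equation}
a=a^r-\frac{5N_cL}{576\pi^2F^2},\qquad
b=b^r+\frac{3N_cL}{576\pi^2F^2},\qquad
c=\frac{N_c}{5760\pi^2F^2m_K^2}.
\label{eq:abc}
\end{equation}
The constant in Eq.~(\ref{eq:univ}) is
\begin{align}
R_0&=(9a^r+b^r)m^2+\frac{N_c}{4F^2}\big[h(4m^2)-2h(9m^2)\big]\nonumber\\
&=-\frac{7N_c}6\Big(\frac{m}{4\pi F}\Big)^2\big[L+O(1)\big].
\label{eq:R0}
\end{align}
Equation (\ref{eq:fs}) is of order $N_c^0$ and contains the whole kaon
determinant. The divergence which obstructs the calculation of strange
matrix elements in soliton models~\cite{CC} is thus absorbed, on the lowest
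cut and at this order, by just two constants.

\para{5}
We turn to the nucleon end of the cut. Let $w=\sqrt{s_1}$, and let $\theta$
be the decay angle of the pair $(23)$ in its rest frame. We define
\begin{align}
\lambda&=[t-(w+m)^2][t-(w-m)^2],\nonumber\\
s_{2,3}&=\tfrac12\Big[t+3m^2-w^2\pm\cos\theta\sqrt{\lambda(1-4m^2/w^2)}\Big],
\nonumber\\
\phi&=s_1s_2s_3-m^2(t-m^2)^2=\tfrac14\lambda\,(w^2-4m^2)\sin^2\theta,\nonumber\\
\Psi&=6\phi+\sum_j(t+m^2-s_j)\,s_j\,(s_j-4m^2).
\end{align}
We shall show that, for $9m^2<t<4m_K^2$ and at the first non-vanishing
chiral order,
\begin{equation}
\im G_i^{\rm s}(t)=\int_{2m}^{\sqrt t-m}dw\int_0^\pi d\theta\;
W_i(w,\theta)\,f_{\rm s}(s_1,s_2,s_3).
\label{eq:main}
\end{equation}
The same formula with $f_B=1$ gives $\im G_i^B$. For the large-$N_c$ soliton
the weights are
\begin{equation}
W_E^{\rm sol}=\frac{C^3\,\phi}{24\pi\sqrt t},\qquad
W_M^{\rm sol}=\frac MI\,\frac{C^3\,\Psi}{96\pi t^{3/2}},\qquad
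C=\frac{3g_A}{8\pi F^2},
\label{eq:Wsol}
\end{equation}
where $I=3/[2(M_\Delta-M)]$ is the moment of inertia.

Far from the center, every chiral soliton has the pion field
$\pi^a=-FC\,O_{ak}\,\partial_k(e^{-mr}/r)$, where $O$ is its
isorotation~\cite{ANW,CCN}. At leading order the current is the three-pion
vertex evaluated on this field. Let $\bm p_j$ be the three wave vectors,
with sum $\bm q$ and $\bm q^2=-t$. Put $\bm n_1=\bm p_2\times\bm p_3$ and
cyclically, and ${\cal V}=\bm p_1\cdot\bm n_1$. Since
$B^0=-\det(\partial_k\pi^a)/2\pi^2F^3$, we get
\begin{equation}
G_E^X=-\frac{16\pi C^3}3\,S[{\cal V}^2f_X],\qquad
S[n]=\int\frac{d^3p_1\,d^3p_2}{(2\pi)^6}\,\frac{n}{\prod_j(\bm p_j^2+m^2)} .
\label{eq:GE}
\end{equation}
The cut of $S$ is a three-body phase space in $2+1$ dimensions. It is the
product of two two-body phase spaces, proportional to $d\theta/w$ and to
$1/\sqrt t$, integrated over $w^2$. Hence
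\begin{equation}
\im S[n]=\frac1{32\pi^2\sqrt t}\int dw\int_0^\pi d\theta\;n\big|_{\rm cut}.
\label{eq:cut}
\end{equation}
The constant follows from Eq.~(\ref{eq:rho}), because $S[1]$ is the Fourier
transform of $(e^{-mr}/4\pi r)^3$. On the cut, $\bm p_j^2=-m^2$ and
$\bm p_2\cdot\bm p_3=m^2-s_1/2$. The Gram determinant is
${\cal V}^2=-\phi/4$, which gives $W_E^{\rm sol}$.

For the magnetic form factor we rotate the soliton with
$\bm\Omega=\bm\sigma/2I$. The invariants $s_j$ are quadratic in the
frequencies, so $f_X$ is unchanged to first order in $\bm\Omega$. In the
spatial current, ${\cal V}^2$ is replaced by
$-i\sum_j\bm n_j\,(\bm\Omega\times\bm p_j)\cdot\bm n_j$. The result must
equal $i\,\bm q\times\bm\sigma\,G_M/2M$. Projecting on this structure, we
obtain $G_M^X$ from Eq.~(\ref{eq:GE}) by the substitution
\begin{equation}
{\cal V}^2\;\to\;\frac M{2I\bm q^2}\sum_j
\big[(\bm q\cdot\bm p_j)\,\bm n_j^2-{\cal V}^2\big].
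\end{equation}
On the cut, $\bm q\cdot\bm p_j=-(t+m^2-s_j)/2$ and
$\bm n_j^2=-s_j(s_j-4m^2)/4$. The sum is then $\Psi/8$, which gives
$W_M^{\rm sol}$.

For $N_c=3$ we use the static nucleon with the lowest-order $\pi N$
vertices, as in Ref.~\cite{BKM}. The tensor $\epsilon^{abc}$ removes the
three-pion contact and pion-pole graphs. In the $g_A^3$ graphs it leaves the
factor ${\rm sgn}(jkl)\,(\bm\sigma\cdot\bm p_j)(\bm\sigma\cdot\bm p_k)
(\bm\sigma\cdot\bm p_l)$ for the time ordering $(jkl)$. The spin-independent
part of this factor is $i{\cal V}$ for every ordering. All three pions are
then static, as in the soliton. The only change is
$O_{ak}\to-\tau^a\sigma^k/3$, which turns
$\epsilon_{abc}\epsilon_{kln}O_{ak}O_{bl}O_{cn}=6$ into $4/3$. Thus
\begin{equation}
W_E^N=\tfrac29\,W_E^{\rm sol}.
\label{eq:WEN}
\end{equation}

In the spin-dependent part, the coefficient of
$(\bm\sigma\cdot\bm p_1)(\bm p_2\cdot\bm p_3)$ is the sign of the time
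difference between pions 2 and 3. It does not depend on the time of pion 1,
and neither do the graphs with the Weinberg--Tomozawa vertex on the pair
$(23)$. The cyclic permutations contribute equally. So pion 1 is static,
while the other two have Euclidean frequencies $\pm\nu$. They couple through
the isospin-odd non-flip $\pi N$ amplitude, which is proportional to
$\nu-g_A^2\,\bm p_2\cdot\bm p_3/\nu$. The current vertex supplies the factor
$\nu\,\bm q\times\bm p_1$.

On the cut, $\bm p_2\cdot\bm p_3=\nu^2+m^2-w^2/2$, and the azimuthal average
of $\nu^2$ is $(w^2-4m^2)\sin^2\theta/8$. The two factors of $\bm p_1$ give
$\lambda/t$. The phase space is proportional to
$\sqrt{w^2-4m^2}\,\sin\theta\,dw\,d\theta/\sqrt t$. We find
\begin{align}
W_M^N={}&\frac{g_AM\,\lambda\sqrt{w^2-4m^2}\,\sin\theta}{4(8\pi)^4F^6t^{3/2}}
\nonumber\\
&\times\Big[\tfrac32(1-g_A^2)(w^2-4m^2)\sin^2\theta+6g_A^2(w^2-2m^2)\Big].
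\label{eq:WMN}
\end{align}
The overall constant is taken from Eq.~(21) of Ref.~\cite{KP}, which states
that at this order
\begin{equation}
\tfrac12\im G_M^B=\frac{g_AM}{4(8\pi)^4F^6t^{3/2}}\int dw\,
\lambda\sqrt{w^2-4m^2}\,\big[w^2-4m^2+g_A^2(5w^2-8m^2)\big].
\end{equation}
The $\theta$ integral of Eq.~(\ref{eq:WMN}) reproduces this integrand. With
$f=1$, our electric weights also reproduce the $g_A^3$ terms in Eqs.~(20)
and (29) of Ref.~\cite{KP}. This completes the derivation of
Eq.~(\ref{eq:main}).

\para{6}
At leading order, Eq.~(\ref{eq:LET}) reads
$\rho_i^{\rm s}=(a\nabla^2+bm^2)\rho_i^B$ in coordinate space. It applies
when $1/r$ and $m$ are small compared with $m_K$. For the soliton with
profile $P(r)$ we have $\rho_E^B=-P^2P'/2\pi^2r^2$ and
$\rho_M^B=(M/I)\int_r^\infty dr'\,r'\rho_E^B$. The tail is
$P=C(1+x)e^{-x}/r^2$ with $x=mr$. This gives
\begin{align}
\rho_E^{\rm s}=\frac{C^3e^{-3x}}{2\pi^2r^{11}}\Big[\,
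&a\,\big(144+432x+564x^2+426x^3+203x^4+60x^5+9x^6\big)\nonumber\\
&+b\,x^2\big(2+6x+7x^2+4x^3+x^4\big)\Big].
\label{eq:tail}
\end{align}
For the static nucleon with $N_c=3$, it is multiplied by $2/9$.

In Table 1 we compare this result with the two tails of Ref.~\cite{SKG}. At
zeroth order in $m_{\rm s}$, collective quantization gives
$\rho_E^{\rm s}=(7\rho_E^B-\rho_1-6\rho_2)/10$. Here $\rho_{1,2}$ are the
normalized densities of the two moments of inertia. Their meson-cloud parts
are proportional to $\sin^2P$ and $1-\cos P$, so they fall like
$e^{-2\mu r}/r^2$. With $\mu=m_\pi$ this is a two-pion cut, which $G$ parity
forbids. With $\mu=m_K$ the meson cloud has no cut between $9m_\pi^2$ and
$4m_K^2$. Neither choice has the correct asymptotics.

\begin{table}[ht]
\caption{The meson-cloud tail of the strange electric density of the soliton.}
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
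 & $\mu=m_\pi$~\cite{SKG} & $\mu=m_K$~\cite{SKG} & present result\\ \hline
threshold in $t$ & $4m_\pi^2$ & $4m_K^2$ & $9m_\pi^2$\\
$\rho_E^{\rm s}$ at large $r$ & $e^{-2m_\pi r}/r^2$ & $e^{-2m_Kr}/r^2$
& $e^{-3m_\pi r}/r^5$\\ \hline
\end{tabular}
\end{center}
\end{table}

The logarithm in $f_{\rm s}$ is proportional to $-(5t-3m^2)$, which is
negative on the whole cut. When it dominates, that is for small
$m_{\rm s}$, both tails are negative and the periphery of the nucleon
contains more $\bar s$ than $s$. With $\Lambda=m_\rho$, the logarithm alone
gives $R_0\simeq-0.04$. This is only an estimate, since $L\simeq0.9$ is not
large. The $\omega$--$\phi$ mixing parameters used in Ref.~\cite{HRM}
correspond to $f_{\rm s}/f_B\simeq-0.1$ at $t=m_\omega^2$, which has the same
sign.

\para{7}
We now derive predictions which contain neither $a$ nor $b$. For $m=0$ the
weights integrate to
\begin{align}
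\text{soliton:}&\quad \im G_E^B=\frac{C^3t^3}{2520},\qquad
\im G_M^B=\frac MI\,\frac{C^3t^2}{420},\nonumber\\
N_c=3:&\quad \im G_E^B=\frac{C^3t^3}{11340},\qquad
\im G_M^B=\frac{g_A(1+5g_A^2)M\,t^{5/2}}{48(8\pi)^4F^6}.
\end{align}
The strange spectral functions are $at$ times these. By Eq.~(\ref{eq:rho}), a
spectral function $t^{n/2}$ gives the density $(n+1)!/(2\pi^2r^{n+3})$.
Taking ratios, we obtain the first row of Table 2. It is exact in the
two-flavor chiral limit for any $m_{\rm s}$ with $a\neq0$. In the soliton
column, $N_c\to\infty$ is taken first. These relations are strange
counterparts of the electromagnetic ones found in Ref.~\cite{CCN}.

At non-zero $m$, the counterterms cancel in the difference of the two
strange fractions:
\begin{equation}
R_M(t)-R_E(t)=\frac{N_c}{12F^2}\sum_j
\big[\langle h(s_j)\rangle_M-\langle h(s_j)\rangle_E\big].
\label{eq:diff}
\end{equation}
Here $\langle\cdot\rangle_i$ is the normalized average with the weight $W_i$.
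The scale $\Lambda$ also cancels, because $\sum_js_j$ is fixed. For the
soliton, this one-loop result has a definite sign for all $m>0$:
\begin{equation}
R_M(t)>R_E(t),\qquad 9m^2<t<4m_K^2 .
\label{eq:ineq}
\end{equation}

To prove this, we use the crossing criterion of Ref.~\cite{KN}. Put $s=w^2$,
and denote the average over $\theta$ by a bar. Expressing $\Psi$ through
symmetric polynomials gives
\begin{equation}
\Psi=(t-m^2)\big(s_1s_2+s_2s_3+s_3s_1-5tm^2-3m^4\big)+3\phi .
\end{equation}
With $s_2s_3=[\phi+m^2(t-m^2)^2]/s$ and $\bar\phi=\lambda(s-4m^2)/8$, this
yields
\begin{align}
s\bar\Psi={}&(t-m^2)\big[s^2(t+3m^2-s)-(5t+3m^2)m^2s+m^2(t-m^2)^2\big]
\nonumber\\
&+(3s+t-m^2)\,\bar\phi .
\label{eq:marg}
\end{align}
The difference of the normalized distributions in $w$ is a positive
multiple of $\bar\Psi-\gamma\bar\phi$, with a constant $\gamma$. Since
$\Psi>6\phi$, we have $\gamma>6$. Thus $s(\bar\Psi-\gamma\bar\phi)$ is a
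quartic in $s$ with the negative leading coefficient $(3-\gamma)/8$.

The quartic is positive at both ends of the integration range, where
$\bar\phi=0$. It therefore has a root on each side of the range, and at most
two roots inside. Both distributions are normalized, and by symmetry both
have the mean $\langle s\rangle=\bar s$. Their difference must then change
sign at least twice, so its signs are $+,-,+$.

All Taylor coefficients of $h$ beyond the linear one are positive, so $h$ is
strictly convex for $0<s<4m_K^2$. Subtract from $h$ the linear function that
agrees with it at the two crossing points. This does not change
Eq.~(\ref{eq:diff}), and the remainder also has the signs $+,-,+$. The
integrand is then positive except at two points, which proves
Eq.~(\ref{eq:ineq}).

For $m=0$ and $t\to0$, Eq.~(\ref{eq:NLO}) gives
$R_M-R_E=c\,t^2\big[\langle\sum x_j^2\rangle_M-\langle\sum x_j^2\rangle_E\big]$,
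where $x_j=s_j/t$. The electric distribution of $x_1$ is
$x_1^{1/2}(1-x_1)^2dx_1$, so $\langle\sum x_j^2\rangle_E=5/11$. By
Eq.~(\ref{eq:marg}), the magnetic distribution of the soliton is
$x_1^{-1/2}(1+9x_1-13x_1^2+3x_1^3)dx_1$, which gives $17/33$.

For $N_c=3$, Eq.~(\ref{eq:WMN}) gives the distribution $x_1(1-x_1)^2dx_1$ and
$\langle\cos^2\theta\rangle=(1+9g_A^2)/[5(1+5g_A^2)]$. Since
$x_2^2+x_3^2=(1-x_1)^2(1+\cos^2\theta)/2$, we find
$\langle\sum x_j^2\rangle_M=(2+\langle\cos^2\theta\rangle)/5$. The
differences are listed in the second row of Table 2. The constant $c$ is
given by Eq.~(\ref{eq:abc}), up to relative corrections of order
$m_K^2/(4\pi F)^2$ times logarithms.

\begin{table}[ht]
\caption{Predictions in the two-flavor chiral limit. The parameters take
their values in that limit.}
\begin{center}
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|c|c|c|}\hline
 & large-$N_c$ soliton & nucleon, $N_c=3$\\ \hline
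$\rho_M^{\rm s}/\rho_E^{\rm s}$ as $r\to\infty$
& $\dfrac{M(M_\Delta-M)}{18}\,r^2$
& $\dfrac{35(1+5g_A^2)}{288\pi g_A^2}\,Mr$\\[4pt] \hline
$R_M-R_E$ as $t\to0$
& $\dfrac2{33}\,c\,t^2$
& $\dfrac{4(6g_A^2-1)}{275(1+5g_A^2)}\,c\,t^2$\\[4pt] \hline
\end{tabular}
\end{center}
\end{table}

\para{8}
In summary, we have replaced the choice between a pion and a kaon tail by a
calculation. The strange spectral functions start at $9m_\pi^2$, and
Eq.~(\ref{eq:main}) gives them at the first order at which they do not
vanish. Near threshold they are $at+bm_\pi^2$ times the baryonic ones. The
function $G^{\rm s}-(at+bm_\pi^2)G^B$ has no three-pion cut at this order,
so it is a better candidate than $G^{\rm s}$ for an expansion whose cut
starts at $4m_K^2$.

The results have three limitations. Symmetry does not fix $a^r$ and $b^r$,
although $R_0$ can be obtained from vacuum correlators by
Eq.~(\ref{eq:univ}). The static weights receive large recoil corrections at
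the physical pion mass~\cite{KP}, so Eq.~(\ref{eq:LET}) with the full $G^B$
should be used there, and only well below the $\omega$ resonance. Finally,
$\mu_{\rm s}$ and the radii also depend on the resonance region and on the
$K\bar K$ cut. We do not predict them, and the lattice
values~\cite{ETMC} remain the best available.

\end{document}
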